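\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bN}{\mathbf N}
\newcommand{\K}{\mathrm K}
\newcommand{\NK}{\mathrm{NK}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\cK}{\mathcal K}
\newcommand{\typ}{\mathrm{typ}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Finite generation of Nil $\K$-groups}
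\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a finitely generated commutative ring with $R\otimes\Q$ regular. We show that the Nil group $\NK_n(R)$ is spanned by the images of finitely many classes under the substitutions $t\mapsto rt^m$ and multiplication by the symbol $\{t\}$. This holds for all $n$ if $\dim R\le3$, for $n\ge\dim R+3$ if $R$ is an $\F_p$-algebra of any dimension, and in general if resolution of singularities is assumed. In the same cases, the kernel of $\K_n(R)\to\KH_n(R)$ is generated by finitely many elements and the values of finitely many one-parameter polynomial families. This reduces a form of Bass's finite generation conjecture for singular rings to the usual conjecture for regular rings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Bass's conjecture predicts that the $\K$-groups of a regular, finitely generated commutative ring are finitely generated. For singular rings this fails already for $\K_1(\F_p[t,\epsilon]/(\epsilon^2))$, because of the Nil groups. Chinburg, Pappas and Taylor \cite{CPT} recently proved that the Nil groups of finite groups have finite exponent. In the appendix to their paper, Morrow did the same for schemes that are regular away from $p$ and have a suitable resolution. Here we show that, for finitely generated commutative rings, this boundedness comes with a much more rigid property: the Nil groups are finitely generated under a few natural operations. This leads to a version of Bass's conjecture that allows singularities; see \S\ref{ss:bass}.

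\subsection{}
For a commutative ring $R$ and $n\in\Z$, put
\[
\NK_n(R)=\ker\bigl(\K_n(R[t])\xrightarrow{t\mapsto0}\K_n(R)\bigr).
\]
For $g\in\NK_n(R)$, $r\in R$ and $m\ge1$, write $g(rt^m)$ for the image of $g$ under $t\mapsto rt^m$. Multiplication by $\{t\}\in\K_1(R[t^{\pm1}])$, followed by the Bass--Heller--Swan projection, defines a map
\[
\delta:\NK_{n-1}(R)\to\NK_n(R).
\]
Operations of this kind go back to Bloch and Stienstra; see \cite{St,We}.

Farrell \cite{Fa} used the substitutions $t\mapsto t^m$ to show that a nonzero $\NK_1$ is never finitely generated as a group, and the same is true in all degrees \cite{LPW}. It is natural to ask whether such operations are the only source of infinite generation. Connolly and da Silva \cite{CdS} proved that $\NK_0(\Z[G])$, for $G$ finite, is finitely generated over the Verschiebung algebra. Grunewald \cite{Gr} showed that $\NK_1(\Z[C_2\times C_2])$ is not, even if the Frobenius operators are added. In characteristic zero, Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW} proved that $\NK_n(R)\simeq\mathrm{TK}_n(R)\otimes t\Q[t]$, where $\mathrm{TK}_n(R)$ is a finitely generated $R$-module if $R$ is of finite type over $\Q$. Nothing like this product formula holds for the torsion Nil groups that arise in positive and mixed characteristic.

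\subsection{}
We say that \emph{resolution holds in dimension $d$} if every reduced separated scheme of finite type over $\Z$, of dimension at most $d$, receives a proper birational map from a regular scheme which is an isomorphism over the regular locus. For $d\le3$ this is a theorem of Cossart and Piltant \cite[Thm.~1.1]{CP}.

\begin{theorem}\label{thmA}
Let $R$ be a finitely generated commutative ring with $R\otimes\Q$ regular, and let $n\in\Z$. Assume one of the following:
\begin{itemize}
\item[a)] $\dim R\le3$;
\item[b)] $R$ is an $\F_p$-algebra and $n\ge\dim R+3$;
\item[c)] resolution holds in dimension $\dim R$.
\end{itemize}
Then there are finitely many classes $g_i\in\NK_n(R)$ and $h_j\in\NK_{n-1}(R)$ such that the abelian group $\NK_n(R)$ is generated by the elements
\[
g_i(rt^m),\qquad \delta\bigl(h_j(rt^m)\bigr),\qquad r\in R,\ m\ge1.
\]
\end{theorem}

The hypothesis on $R\otimes\Q$ is empty when $R$ has positive characteristic. In particular, the theorem covers every affine variety of dimension at most three over a finite field, with arbitrary singularities, in every degree.

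\subsection{}\label{ss:bass}
Let $\KH$ be Weibel's homotopy $\K$-theory, and put $\cK=\fib(\K\to\KH)$. A class $g\in\NK_n(R)$ can be specialized at any $r\in R$. This gives a \emph{one-parameter family} of elements $g(r)\in\cK_n(R)$, and hence of elements of $\K_n(R)$.

\begin{theorem}\label{thmB}
Under the assumptions of Theorem \ref{thmA}, the elements $g_i(r)$, $r\in R$, generate a subgroup of finite index in $\cK_n(R)$.
\end{theorem}

This suggests the following form of Bass's conjecture for finitely generated rings $R$ with $R\otimes\Q$ regular:
\begin{quote}
(B)\quad The group $\K_n(R)$ is generated by finitely many elements and finitely many one-parameter families.
\end{quote}
If $R$ is regular, all families are zero and (B) is the usual conjecture. The next result says that singularities add no further difficulty.

\begin{corollary}\label{corB}
In cases {\rm a)} and {\rm c)}, Bass's conjecture for regular rings of dimension at most $\dim R$ implies {\rm(B)} for $R$ and all $n$.

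Statement {\rm(B)} holds unconditionally for $S[s_1,\dots,s_a,u_1^{\pm1},\dots,u_b^{\pm1}]$ if $S$ is finitely generated, $S\otimes\Q$ is regular and $\dim S\le1$. In particular, it holds for the integral group ring of every finitely generated abelian group.
\end{corollary}

In characteristic $p$, the $p$-primary part of (B) needs neither Bass's conjecture nor resolution once $n$ is large.

\begin{corollary}\label{corC}
Let $R$ be any finitely generated $\F_p$-algebra and let $n\ge\dim R+3$. The $p$-primary torsion subgroup of $\K_n(R)$ is generated by finitely many elements and finitely many one-parameter families.
\end{corollary}

We have not been able to remove resolution of singularities altogether. For $\dim R\ge4$ it is needed in low degrees. In mixed characteristic, one resolution of $\Spec R$ is needed in high degrees as well. The exact hypotheses are in \S\ref{ss:results}. Morrow's theorem is an input to the proof, and we do not reprove it.

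\subsection{}
Here is an outline of the argument. By descent, the Nil groups of $R$ with $\Z/p$-coefficients are built in finitely many steps from the Nil groups of $\TC/p$ of schemes proper over $R$. An idea of Clausen, Mathew and Morrow \cite{CMM} shows that, in a range of degrees, $\TC/p$ is built in finitely many steps from $\THH\otimes H\F_p$. For this last theory the Nil groups consist of differential forms in $t$, and finite generation is evident.

The difficulty is to carry finite generation through the resulting long exact sequences. The ring of operators is not Noetherian, the boundary maps are not $R$-linear, and half of the Nil group is killed by the Verschiebung $V=V_p$. We isolate a class of graded modules which is stable in long exact sequences. Up to an error of finite type, such a module is the sum of two parts. One is finitely presented over a twisted polynomial ring in $V$. The other is $V$-nilpotent, and is identified by $\delta$ with the first part in the previous degree. The coherent modules of Illusie and Raynaud \cite{IR} are a model for this.

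For Theorem \ref{thmB} we show that $\cK(R)$ is the homotopy coinvariants of $\NK(R)$ under the substitutions $t\mapsto t^m$. The finite error term is then a group of fixed points of $V$. It is finite by a contraction argument of Anderson \cite{An}.

\subsection{}
In \S\ref{s:prelim} we set up the operators, list the results that we quote, and state the main theorem in general form. The module theory is in \S\ref{s:modules}. It is applied to topological cyclic homology in \S\ref{s:TC} and to $\K$-theory in \S\ref{s:descent}.

\section{Preliminaries and statement of results}\label{s:prelim}

Throughout, $R$ is a finitely generated commutative ring, $X=\Spec R$, and $d=\dim R$. All schemes are separated and, unless localized, of finite type over $\Z$. All $\K$-theory is non-connective.

\subsection{Operators on Nil groups}
By an \emph{invariant} we mean a localizing invariant of $R$-linear stable $\infty$-categories with values in spectra. As in \cite{LT}, it need not commute with filtered colimits. For an $R$-algebra $S$ we write $E(S)=E(\Perf S)$. The groups $E_*(S)$ form a module over $\K_{\ge0}(S)$, and the projection formula holds. If $Y$ is an $R$-scheme and $\Phi$ is a theory such as $\K$, $\cK$, $\THH$ or $\TC$, we put
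\[
\Phi_Y(\mathcal C)=\Phi(\Perf(Y)\otimes_R\mathcal C).
\]
Thus $\Phi_Y(R)=\Phi(Y)$ and $\Phi_Y(R[t])=\Phi(\mathbb A^1_Y)$.

Let $NE$ be the fiber of the map $E(R[t])\to E(R)$ given by $t\mapsto0$, and put $N_nE=\pi_nNE$. We identify $N_nE$ with $E_n(R[t])/E_n(R)$. The proof of the fundamental theorem in \cite{TT} applies to any invariant, and gives
\begin{equation}\label{BHS}
E_n(R[t^{\pm1}])=N_nE\ \oplus\ \bigl(E_n(R[t^{-1}])\oplus\{t\}E_{n-1}(R)\bigr).
\end{equation}
Let $\pi$ be the projection onto $N_nE$. We define operators on $N_*E$ as follows. The operators $V_m$ and $F_m$ are pullback and transfer along $t\mapsto t^m$. For $r\in R$, the operator $[r]$ is pullback along $t\mapsto rt$. Finally, $\delta y=\pi(\{t\}y)$. These commute with maps of invariants and, up to sign, with boundary maps. In the notation of the introduction, $V_m[r]g=g(rt^m)$.

\begin{lemma}\label{relations}
The following hold on $N_*E$.
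\begin{enumerate}
\item $V_mV_k=V_{mk}$, $F_mF_k=F_{mk}$, $F_mV_m=m$, and $F_mV_k=V_kF_m$ if $(m,k)=1$.
\item $V_m\delta=m\,\delta V_m$ and $\delta F_m=m\,F_m\delta$.
\item $[r][r']=[rr']$, $[r]V_m=V_m[r^m]$ and $F_m[r]=[r^m]F_m$.
\item If $qy=0$ for an integer $q\geq 1$, then $\delta[r^q]y=[r^q]\delta y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identities involving only pullbacks hold for the ring maps themselves. Transfers compose, and $F_mV_m=m$ because $R[t]$ is free of rank $m$ over $R[t^m]$.

Pullback and transfer along $t\mapsto t^m$ are also defined on $E_*(R[t^{\pm1}])$. They preserve the second summand of \eqref{BHS}, since $V_m\{t\}=m\{t\}$ and $F_m\{t\}=\{\pm t\}$. Hence they commute with $\pi$. For coprime $m$ and $k$, the $m$-th and $k$-th power maps of $\mathbb G_m$ form a cartesian square, so flat base change finishes (1). The formula $V_m\{t\}=m\{t\}$ and the projection formula give (2).

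It suffices to prove the two remaining identities over $R[s]$ with $r=s$, since we can then specialize $s$. By the fundamental theorem in the variable $s$, Nil groups over $R[s]$ inject into those over $R[s^{\pm1}]$. So we may assume that $r$ is a unit. Then $t\mapsto rt$ is an automorphism of $R[t^{\pm1}]$ which commutes with $\pi$. The formula for $F_m[r]$ follows by transport of structure. For (4), note that
\[
[r^q](\{t\}y)=\{t\}[r^q]y+\{r\}[r^q](qy),
\]
and apply $\pi$.
\end{proof}

Let $\bN$ be the multiplicative monoid of positive integers. It acts on $R[t]$ by $t\mapsto t^m$, and this action is compatible with evaluation at both $0$ and $1$. Evaluation at $1$ therefore induces a map from the homotopy colimit
\[
\lambda_E:(NE)_{h\bN}\longrightarrow E(R).
\]
There is a convergent spectral sequence
\begin{equation}\label{ss}
H_s(\bN;N_nE)\Longrightarrow\pi_{s+n}(NE)_{h\bN}.
\end{equation}
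Here $H_s(\bN;-)=\mathrm{Tor}_s^{\Z[\bN]}(\Z,-)$, and $\Z[\bN]$ is the polynomial ring on the $V_\ell$ with $\ell$ prime.

\subsection{Typical parts}
Fix a prime $p$ and write $V=V_p$. Let $N$ be a $\Z_{(p)}$-module with operators $V_m$, $F_m$ satisfying Lemma \ref{relations}(1). Put
\[
N^\typ=N\Big/\sum_{\ell\ne p}V_\ell N,\qquad N^0=\bigcap_{\ell\ne p}\ker F_\ell,
\]
where $\ell$ runs over primes. If the groups $N_*E$ are $p$-local, Lemma \ref{relations} shows that $V$, $[r]$ and $\delta$ act on both $(N_*E)^\typ$ and $(N_*E)^0$.

We call $N$ \emph{locally finite} if each element is killed by $F_j$ for all but finitely many $j$ prime to $p$. We call $N$ \emph{nearly locally finite} if it has a finite filtration, stable under all $V_m$ and $F_m$, with locally finite quotients. The second property passes to subobjects, quotients and extensions. The next lemma is standard Cartier theory.

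\begin{lemma}\label{typical}
\begin{enumerate}
\item The functor $N\mapsto N^\typ$ is exact.
\item If $N$ is locally finite, then $N=\bigoplus_{p\nmid j}V_jN^0$ and $N^0\simeq N^\typ$. The groups $H_0(\bN;N)$ and $H_1(\bN;N)$ are the cokernel and the kernel of $V-1$ on $N^\typ$.
\item If $N$ is nearly locally finite, then $H_s(\bN;N)=0$ for $s\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $\ell^{-1}V_\ell F_\ell$, $\ell\ne p$, are commuting idempotents with images $V_\ell N$. So $N^\typ$ is a filtered colimit of natural retracts of $N$, which gives (1).

If $N$ is locally finite, then $e=\sum_{p\nmid j}\mu(j)j^{-1}V_jF_j$ is a projector onto $N^0$ which kills every $V_\ell N$. M\"obius inversion gives $y=\sum_{p\nmid j}j^{-1}V_jeF_jy$. For $z\in N^0$ and $j,k$ prime to $p$, the element $eF_jV_kz$ is $jz$ if $j=k$ and is zero otherwise. Thus $N=\Z[V_\ell:\ell\ne p]\otimes N^0$, and $H_s(\bN;N)=\mathrm{Tor}^{\Z[V]}_s(\Z,N^0)$. This gives (2) and (3).
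\end{proof}

\subsection{Known results}
We will use the following facts. An \emph{abstract blow-up square} is formed by a proper map $Y'\to Y$, a closed subscheme $Z\subset Y$ outside which the map is an isomorphism, and $Z'=Y'\times_YZ$.

\begin{itemize}
\item[(K1)] (\cite{St,We}) The groups $\NK_n$ commute with inverting integers. Each element of $\NK_n(R)$ is killed by $F_m$ for all large $m$. (Under $\NK_n\simeq\mathrm{Nil}_{n-1}$, the operator $F_m$ raises a nilpotent endomorphism to its $m$-th power.) If $p$ is invertible on $Y$, then $\cK(Y)/p=0$.

\item[(K2)] (Morrow, \cite[Thm.~A.7]{CPT}) Let $Y$ be a Noetherian scheme with $Y\otimes\F_p$ quasi-excellent. Suppose that there is a proper map from a regular scheme to $Y$ which is an isomorphism after inverting $p$. Then each $\NK_n(Y)$ is killed by a power of $p$.

\item[(K3)] (\cite[Thms.~B and E]{LT}) The theories $\KH$ and $\fib(\K\to\TC)$ are invariant under nilpotent thickenings, and they take abstract blow-up squares to cartesian squares.

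\item[(K4)] Let $S$ be a finitely generated $\F_p$-algebra of dimension $e$. The map $\K(S)/p\to\TC(S)/p$ is an isomorphism on $\pi_i$ for $i\ge\max(e,1)$, by the asymptotic comparison theorem of \cite{CMM}. Also $\pi_i(\KH(S)/p)=0$ for $i>e$, by \cite{KST}.

\item[(K5)] (\cite[Lem.~2.5, Prop.~2.12]{CMM}) If $M$ is a $p$-complete, $k$-connective cyclotomic spectrum, then $\TC(M)$ is $(k-1)$-connective. If $M$ is a module over the trivial cyclotomic spectrum $H\F_p^{\rm triv}$, there is a functorial fiber sequence $\TC(M)\to M\to M_{hS^1}$.
\end{itemize}

\subsection{Results}\label{ss:results}
We say that $X$ has a \emph{regular model} if there are an integer $\nu\ge1$ and a proper map $X'\to X$, with $X'$ regular, which is an isomorphism over $X[1/\nu]$. If $R$ has positive characteristic, we can take $X'=\emptyset$.

The \emph{resolvable} schemes form the smallest class with the following properties. It contains the regular schemes, including the empty one. It contains $Y$ if it contains $Y_{\rm red}$. It contains $Y$ if it contains the corners $Y'$, $Z$, $Z'$ of an abstract blow-up square over $Y$.

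\begin{theorem}\label{main}
Assume that $X$ has a regular model. Assume also that either $X$ is resolvable or $n\ge d+3$. Then the conclusions of Theorems \ref{thmA} and \ref{thmB} hold for $R$ and $n$.
\end{theorem}

This implies Theorems \ref{thmA} and \ref{thmB}. Case b) is clear. In cases a) and c), induction on the dimension shows that $X$ is resolvable. The singular locus of $X$ is closed and misses the generic fiber, so it misses some $X[1/\nu]$. A resolution of $X_{\rm red}$ is then a regular model of $X$.

Both properties pass from $X$ to $X\times\mathbb A^1$ and to $X\times\mathbb G_m$.

\section{Modules over a twisted polynomial ring}\label{s:modules}

\subsection{Finitely presented modules}
Let $A=\Z[X_1,\dots,X_g]$, and let $\varphi:A\to A$ be given by $X_i\mapsto X_i^p$. Let $T$ be the ring generated by $A$ and a symbol $V$ with the relations
\[
aV=V\varphi(a),\qquad a\in A.
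\]
Then $T=\bigoplus_{k\ge0}V^kA$. Put $A_c=\varphi^c(A)$, and let $T_c\subset T$ be the subring generated by $A_c$ and $V$. The map $\varphi^c$ extends to an isomorphism $T\simeq T_c$ fixing $V$, and $T_c$ is a finite free left $T_{c+1}$-module.

By a \emph{module} we mean a left $T_c$-module for some $c$, and we allow $c$ to be increased in the course of an argument. A module is \emph{small} if it is finitely generated over $A_c$. Neither smallness nor finite presentation over $T_c$ depends on $c$. With this convention, both the image $V^kM$ and the kernel $M[V^k]$ of $V^k$ are submodules of $M$; for the kernel one replaces $c$ by $c+k$. The bijection $M/M[V^k]\to V^kM$ is semilinear for the isomorphism $T_{c+k}\simeq T_c$. So one side is small, or finitely presented, exactly when the other is.

Part (1) of the next lemma is an instance of the coherence of tensor algebras; compare \cite{Ab}. Part (3) uses Anderson's argument \cite{An}.

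\begin{lemma}\label{fp}
\begin{enumerate}
\item Small modules are finitely presented. Finitely presented modules are closed under kernels, cokernels and extensions.
\item If $P$ is finitely presented, then $P/V^kP$ and $P[V^k]$ are small.
\item If moreover $P$ is killed by a power of $p$, then $\{y\in P:Vy=y\}$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $c=0$. Let $F=T^r$ and $F_k=\bigoplus_{i\le k}V^iA^r$. Each $F_k$ is a finitely generated left $A$-module. Let $I\subset F$ be a finitely generated submodule, put $I_k=I\cap F_k$, and choose $s\geq 1$ such that $I_s$ generates $I$.

Every $x\in I$ can be written as $\sum_{i\le j}V^iy_i$ with $y_i\in I_s$. If $j\ge1$ and $x\in F_{j+s-1}$, then $y_j\in I_{s-1}$. In that case $Vy_j\in I_s$ can be absorbed into $y_{j-1}$, which shortens the sum. This has two consequences. First,
\begin{equation}\label{filt}
I_k=\sum_{i\le k-s}V^iI_s\qquad(k\ge s).
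\end{equation}
Second, the kernel of $T\otimes_AI_s\to I$ is generated by the elements $\rho(y)=V\otimes y-1\otimes Vy$ with $y\in I_{s-1}$. We have $a\rho(y)=\rho(\varphi(a)y)$, and $I_{s-1}$ is finitely generated over $\varphi(A)$. So finitely many $\rho(y)$ suffice, and $I$ is finitely presented. Thus $T$ is left coherent, which gives the second assertion of (1). If $M$ is small, the kernel of $T\otimes_AM\to M$ is likewise generated by finitely many $\rho(y)$, $y\in M$. This gives the first.

Now let $P=F/I$, and let $P_k$ be the image of $F_k$. The module $P/V^kP$ is a quotient of $P_{k-1}$, so it is small. Suppose that $y\in P$ satisfies $Vy=\varepsilon y$ with $\varepsilon\in\{0,1\}$. We claim that $y\in P_{s-1}$. Let $y$ have a lift $\tilde y\in F_k$ with $k\ge s$. Then $V\tilde y-\varepsilon\tilde y\in I_{k+1}$. By \eqref{filt}, there is $z\in I_s$ with $V\tilde y-V^{k+1-s}z\in F_k$. Hence $\tilde y-V^{k-s}z\in F_{k-1}$, and $y\in P_{k-1}$. The claim follows by descending induction.

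Taking $\varepsilon=0$, we see that $P[V]$ is small. Since $V^i$ embeds $P[V^{i+1}]/P[V^i]$ in $P[V]$, this proves (2).

For (3), put $L=P_{s-1}$ and $L'=P_s$, so that $L+VL\subset L'$ and all fixed points lie in $L$. Choose finite sets of $A$-module generators of $L$ and $L'$. Let $L(D)$ and $L'(D)$ be the subgroups of combinations of these generators with coefficients of degree at most $D$. They are finite, because $P$ is killed by a power of $p$. From $V(X^{p\alpha+\beta}y)=X^\alpha V(X^\beta y)$, where $0\le\beta_i<p$, we get a constant $C_1$ with
\[
VL(D)\subset L'(D/p+C_1)\qquad\text{for all }D.
\]
The Rees ring of the degree filtration on $A$ is Noetherian. So there is a constant $C_2$ with $L\cap L'(D)\subset L(D+C_2)$ for all $D$. A fixed point in $L(D)$ therefore lies in $L(D/p+C_1+C_2)$. Iterating, all fixed points lie in a single $L(D_0)$.
\end{proof}

We will use the following consequence repeatedly.
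\begin{equation}\label{sandwich}
\text{If $P$ is finitely presented and $V^kP\subset Q\subset P$, then $Q$ is finitely presented.}
\end{equation}
Indeed, for such a submodule $Q$ the quotient $P/Q$ is small.

\subsection{Admissible modules}
We call a module $M$ \emph{admissible} if $V^kM$ is finitely presented for some $k$. By \eqref{sandwich}, this then holds for all larger $k$, and $V^kM/V^{k+1}M$ is small for those $k$.

\begin{lemma}\label{admissible}
Admissible modules are closed under kernels, cokernels and extensions. Given a finite exact sequence of admissible modules, the functors $M\mapsto V^kM$ and $M\mapsto M/V^kM$ turn it into complexes with small homology, for all large $k$.
\end{lemma}

\begin{proof}
Let $f:M\to M'$ be a map of admissible modules. Take $k$ such that $P=V^kM$ and $P'=V^kM'$ are finitely presented. Then $P_1=\ker(P\to P')$ is finitely presented, and
\[
V^kP_1\subset V^k\ker f\subset P_1.
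\]
So $\ker f$ is admissible, and $P_1/V^k\ker f$ is small. The last fact gives the assertion about $V^kM$, since $V^k(-)$ preserves surjections. The assertion about $M/V^kM$ follows.

We have $V^k\coker f=P'/(P'\cap fM)$. The submodule $(P'\cap fM)/fP$ of the finitely presented module $P'/fP$ is killed by $V^k$, so it is small. Hence $\coker f$ is admissible.

Finally, let $0\to M'\to M\to M''\to0$ be exact, with $P'=V^kM'$ and $P''=V^kM''$ finitely presented. Let $L\subset M$ be the preimage of $P''$, and put $\bar L=L/P'$. The kernel of $\bar L\to P''$ is killed by $V^k$. So $\bar L/\bar L[V^k]$ is the quotient of $P''$ by a submodule of the small module $P''[V^k]$. It follows that $V^k\bar L$ is finitely presented, and hence so is its preimage $P=V^kL+P'$. Since $V^kM\subset L$, we have $V^{2k}P\subset V^{2k}M\subset P$. By \eqref{sandwich}, $M$ is admissible.
\end{proof}

\subsection{Coherent graded modules}
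A \emph{graded module} is a family of modules $M_n$, $n\in\Z$, with maps $\delta:M_{n-1}\to M_n$, each of which is $A_c$-linear for large $c$. We do not require $\delta$ to commute with $V$. Maps of graded modules are required to commute with $\delta$ up to sign.

\begin{definition}
A graded module is \emph{coherent} if, for every $n$, the module $M_n$ is admissible, and for all large $k$ the map
\[
\bar\delta:V^kM_{n-1}\longrightarrow M_n/V^kM_n
\]
has kernel and cokernel finitely generated over $A_c$.
\end{definition}

\begin{proposition}\label{coherent}
\begin{enumerate}
\item Let $\cdots\to M'_n\to M_n\to M''_n\to M'_{n-1}\to\cdots$ be a long exact sequence of graded modules. If two of $M'_*$, $M_*$, $M''_*$ are coherent, so is the third.
\item If $M_*$ is coherent, there are finitely many $g_i\in M_n$ and $h_j\in M_{n-1}$ such that the group $M_n$ is generated by the elements $V^kag_i$ and $\delta V^kah_j$, with $k\ge0$ and $a\in A_c$ a monomial.
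\end{enumerate}
\end{proposition}

\begin{proof}
In (1), all terms are admissible by Lemma \ref{admissible}. Fix a finite segment of the sequence and take $c$ and $k$ large. By the same lemma, the terms $V^kM$ and the terms $M/V^kM$ form two exact sequences in the quotient of the category of $A_c$-modules by the finitely generated ones. The maps $\bar\delta$ give a map from the first sequence to the second, and the five lemma applies.

For (2), note that for large $k$ the modules $V^kM_n$ and $V^kM_{n-1}$ are finitely generated over $T_c=\bigoplus_iV^iA_c$. The quotient $M_n/(V^kM_n+\delta V^kM_{n-1})$ is finitely generated over $A_c$.
\end{proof}

\section{Nil groups of topological cyclic homology}\label{s:TC}

\subsection{Tame invariants}
Fix a prime $p$ and ring generators $x_1,\dots,x_g$ of $R$. Let $E$ be an invariant such that each $N_nE$ is killed by a power of $p$, and put $M_nE=(N_nE)^\typ$. Let $X_i$ act as $[x_i]$. By Lemma \ref{relations}(3), each $M_nE$ is a $T$-module. By Lemma \ref{relations}(4), $M_*E$ is a graded module.

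\begin{definition}
An invariant $E$ is \emph{tame} at $p$ if:
\begin{itemize}
\item[(T1)] each $N_nE$ is killed by a power of $p$ and is nearly locally finite;
\item[(T2)] the graded module $M_*E$ is coherent;
\item[(T3)] the map $\lambda_E:(NE)_{h\bN}\to E(R)$ is an equivalence.
\end{itemize}
\end{definition}

\begin{lemma}\label{closure}
\begin{enumerate}
\item If two terms of a fiber sequence of invariants are tame, so is the third.
\item Suppose that for every $i$ there are a tame invariant $E'$ and a map $E\to E'$ or $E'\to E$ which is an isomorphism on $\pi_j$, for all $j\le i$, at both $R$ and $R[t]$. Then $E$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), conditions (T1) and (T3) are clear. Condition (T2) follows from Lemma \ref{typical}(1) and Proposition \ref{coherent}(1). In (2), conditions (T1) and (T2) involve only finitely many degrees at a time. Homotopy colimits preserve connectivity, so the cofibers of $\lambda_E$ and $\lambda_{E'}$ have the same homotopy groups in degrees less than $i$. This gives (T3).
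\end{proof}

\subsection{Topological Hochschild homology}

\begin{proposition}\label{block}
If $Y$ is proper over $R$, the invariant $B=\THH_Y\otimes H\F_p$ is tame.
\end{proposition}

\begin{proof}
Put $H_n=\pi_n(\THH(Y)\otimes H\F_p)$. We first check that $H_n$ is a finitely generated $R$-module. Let $S$ be a finitely generated ring. It has a simplicial resolution by finitely generated polynomial rings over $\Z$, so its derived Hochschild homology groups over $\Z$ are finitely generated $S$-modules. We have $\THH(S)\otimes_{\THH(\Z)}H\Z=\mathrm{HH}(S/\Z)$, and the groups $\THH_i(\Z)$ are finitely generated. Hence each $\THH_i(S)$ is a finitely generated $S$-module. The homotopy sheaves of $\THH$ on $Y$ are therefore coherent. By Zariski descent and properness, $\THH(Y)$ is bounded below, with homotopy groups finitely generated over $R$. The same then holds after smashing with $H\F_p$.

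We have $B(\mathcal C)=B(R)\otimes_{\THH(R)}\THH(\mathcal C)$. For $S=R[t]$ or $R[t^{\pm1}]$, the ring $\THH_*(S)$ is free over $\THH_*(R)\otimes_RS$ on $1$ and $dt\in\THH_1(S)=\Omega^1_{S/\Z}$. The symbol $\{t\}$ acts through its Dennis trace $\pm\dlog t$. Thus
\[
N_nB=\bigoplus_{j\ge1}\bigl(H_nt^j\oplus H_{n-1}t^j\dlog t\bigr).
\]
For $h\in H_*$ the operators are given by
\[
V_m(ht^j)=ht^{mj},\qquad V_m(ht^j\dlog t)=m\,ht^{mj}\dlog t,\qquad\delta(ht^j)=\pm ht^j\dlog t.
\]
For $x\in R$, the operator $[x^p]$ multiplies both $ht^j$ and $ht^j\dlog t$ by $x^{pj}$. This is because $d(x^p)=px^{p-1}dx$ acts as zero on $H_*$.

\emph{Condition} (T1). The group $N_nB$ is killed by $p$. For $k>1$ the trace of $t$ from $R[t]$ to $R[t^k]$ is zero, so $F_k(ht)=0$. By Lemma \ref{relations}(1) and (2), $F_k$ then kills $ht^j=V_j(ht)$ and $\delta(ht^j)$ whenever $k$ is prime to $p$ and does not divide $j$. So $N_nB$ is locally finite.

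\emph{Condition} (T2). The quotient $M_nB$ is the sum of the terms with $j=p^a$, $a\ge0$. For $k\ge1$ we have
\[
V^kM_nB=\bigoplus_{a\ge k}H_nt^{p^a}\simeq T_1\otimes_{A_1}H_nt^{p^k}.
\]
Now $R$ is finite over the subring generated by the $p^{k+1}$-st powers of the $x_i$. So $H_nt^{p^k}$ is finitely generated over $A_1$, and $M_nB$ is admissible. The map $\bar\delta$ is injective. Its cokernel is the sum of the terms with $a<k$, which is finitely generated over $A_1$.

\emph{Condition} (T3). As a $\Z[\bN]$-module, $N_nB$ is the direct sum of $\Z[\bN]\otimes H_n$ and of the terms involving $\dlog t$. On the latter $V$ is zero, so $V-1$ is invertible and all homology vanishes. Thus \eqref{ss} degenerates to $\pi_n(NB)_{h\bN}=H_n$. The map $\lambda_B$ sends $ht^j$ to $h$, so it is an isomorphism.
\end{proof}

\subsection{Topological cyclic homology}
The passage from $\THH$ to $\TC$ follows the method of \cite[\S2]{CMM}.

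\begin{theorem}\label{TCtame}
If $Y$ is proper over $R$, the invariant $\TC_Y/p$ is tame.
\end{theorem}

\begin{proof}
For a spectrum $W$ put $E^W=\TC(\THH_Y\otimes W^{\rm triv})$. This is an invariant which is exact in $W$, and $E^{\mathbb S/p}=\TC_Y/p$. By (K5) there is a fiber sequence
\[
E^{H\F_p}\longrightarrow B\longrightarrow B_{hS^1}.
\]
The skeleta of $BS^1$ filter $B_{hS^1}$, with graded pieces $\Sigma^{2i}B$ for $i\ge0$. The spectra $B(R)$ and $B(R[t])$ are bounded below. So $B_{hS^1}$ is tame by Proposition \ref{block} and Lemma \ref{closure}, and then so is $E^{H\F_p}$.

The homotopy groups of $\mathbb S/p$ are finite $p$-groups. Hence each truncation $W_k=\tau_{\le k}(\mathbb S/p)$ is a finite extension of shifts of $H\F_p$, and $E^{W_k}$ is tame. The fiber of $\mathbb S/p\to W_k$ is $(k+1)$-connective and is killed by a power of $p$. By the first part of (K5), the connectivity of $\TC_Y/p\to E^{W_k}$ at $R$ and $R[t]$ tends to infinity with $k$. Lemma \ref{closure}(2) finishes the proof.
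\end{proof}

\section{Descent and the proof of the main theorem}\label{s:descent}

Let $J$ be the fiber of the composite $\cK\to\K\to\TC$. There is a fiber sequence
\begin{equation}\label{J}
\Sigma^{-1}\KH\longrightarrow J\longrightarrow\fib(\K\to\TC).
\end{equation}
By (K3), $J$ is invariant under nilpotent thickenings and takes abstract blow-up squares to cartesian squares. Since $\KH$ is homotopy invariant, we have $N_n\cK_X=\NK_n(R)$.

\subsection{Resolvable schemes}

\begin{proposition}\label{resolvable}
If $Y$ is resolvable and proper over $R$, then $\cK_Y/p$ is tame for every prime $p$.
\end{proposition}

\begin{proof}
We use induction on the definition of resolvability. All schemes that occur in it are proper over $Y$, hence over $R$. If $Y$ is regular, then $\cK_Y$ vanishes at $R$ and $R[t]$, and there is nothing to prove.

Consider an abstract blow-up square over $Y$. Its product with $\mathbb A^1$ is again one. By descent for $J$, the map from the total fiber of $\cK/p$ on the square to the total fiber of $\TC/p$ is an equivalence at $R$ and $R[t]$. The second total fiber is tame by Theorem \ref{TCtame}, and hence so is the first. If $\cK_{Y'}/p$, $\cK_Z/p$ and $\cK_{Z'}/p$ are tame, Lemma \ref{closure}(1) now shows that $\cK_Y/p$ is tame. The same argument, applied to the fiber of $\cK_Y\to\cK_{Y_{\rm red}}$, handles nilpotent thickenings.
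\end{proof}

\subsection{Schemes with a regular model}
Assume from now on that $X$ has a regular model $X'\to X$, which is an isomorphism over $X[1/\nu]$. Then $R[1/\nu]$ is regular. By (K1), all iterated Nil groups of $R$ are $\nu$-power torsion. Hence so are the groups $\cK_n(R)$. Write $\NK_n\{p\}$ for the $p$-primary part of $\NK_n(R)$. It is locally finite by (K1), and it has finite exponent by (K2) applied to $X\otimes\Z_{(p)}$.

Put $b=-\infty$ if $X$ is resolvable, and $b=d+2$ otherwise.

\begin{proposition}\label{key}
\begin{enumerate}
\item For every prime $p$ and every $c\ge1$, the graded module $M_*(\cK_X/p^c)$ agrees in degrees at least $b$ with a coherent one.
\item The map $\lambda:\NK(R)_{h\bN}\to\cK(R)$ is surjective on $\pi_n$ for $n\ge b$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C$ be the cofiber of $\lambda$. Its homotopy groups are torsion. If $X$ is resolvable, then $\cK_X/p^c$ is tame by Proposition \ref{resolvable} and Lemma \ref{closure}(1). This gives (1). It also shows that $C/p=0$ for all $p$, so that $C=0$.

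Now take $b=d+2$. We may discard the connected components of $X'$ that do not meet $X'[1/\nu]$. The others are birational to components of $X$, so $\dim X'\le d$. For a theory $\Phi$ write $\Phi_{X,X'}=\fib(\Phi_X\to\Phi_{X'})$. Since $X'$ is regular, $\cK_{X,X'}\to\cK_X$ is an equivalence at $R$ and $R[t]$. Consider the fiber sequence
\begin{equation}\label{compare}
J_{X,X'}/p^c\longrightarrow\cK_{X,X'}/p^c\longrightarrow\TC_{X,X'}/p^c.
\end{equation}
Its last term is tame, by Theorem \ref{TCtame}. We claim that its first term has $\pi_i=0$ for $i\ge d+1$, at both $R$ and $R[t]$.

It suffices to treat $c=1$. Let $Z$ be the disjoint union of the $X\otimes\F_\ell$ for $\ell\mid\nu$, and let $Z'$ be its preimage in $X'$. By descent, $J_{X,X'}$ agrees with $J_{Z,Z'}$ at $R$ and $R[t]$. On $\F_\ell$-schemes with $\ell\ne p$, both $\cK/p$ and $\TC/p$ vanish. On an affine $\F_p$-scheme of dimension at most $d+1$, we have $\pi_i(J/p)=0$ for $i\ge d+1$, by (K4) and \eqref{J}. Zariski descent extends this to non-affine schemes, and the claim follows.

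The second map in \eqref{compare} is therefore an isomorphism on $N_i$ for $i\ge d+2$. This proves (1).

For (2), put $E=J_{X,X'}/p$. By (T3) for $\TC_{X,X'}/p$, the spectrum $C/p$ is the cofiber of $\lambda_E$. The groups $N_iE$ are nearly locally finite, since this holds for the other two terms of \eqref{compare}. They vanish for $i\ge d+1$. By \eqref{ss} and Lemma \ref{typical}(3), $\pi_i(NE)_{h\bN}=0$ for $i\ge d+2$. Hence $\pi_i(C/p)=0$ for $i\ge d+3$. So $\pi_nC$ has no $p$-torsion for $n\ge d+2$. This holds for every $p$, and therefore $\pi_nC=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Our assumptions say that $n\ge b+1$. Fix a prime $p\mid\nu$, and choose $c$ such that $p^c$ kills $\NK_n\{p\}$ and $\NK_{n-1}\{p\}$. Put $E=\cK_X/p^c$.

\subsubsection*{Generation of $\NK_n(R)$}
The Bockstein maps $N_{i+1}E\to\NK_i\{p\}$ commute with the operators up to sign, and the one with $i=n$ is surjective. Apply Propositions \ref{key}(1) and \ref{coherent}(2) to $M_{n+1}E$, and take images. We obtain finitely many $g_i\in\NK_n\{p\}^\typ$ and $h_j\in\NK_{n-1}\{p\}^\typ$ such that the elements
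\[
V^k[r]g_i,\qquad\delta V^k[r]h_j\qquad(k\ge0,\ r\in R)
\]
generate $\NK_n\{p\}^\typ$.

By Lemma \ref{typical}(2) we may identify $\NK_*\{p\}^\typ$ with the subgroup $\NK_*\{p\}^0$, compatibly with $V$, $[r]$ and $\delta$. The same lemma gives
\[
\NK_n\{p\}=\bigoplus_{p\nmid m}V_m\NK_n\{p\}^0.
\]
Since $V_m\delta=m\,\delta V_m$, the group $\NK_n\{p\}$ is generated by the elements $V_m[r]g_i$ and $\delta V_m[r]h_j$ with $m\ge1$. Collecting the generators for the finitely many primes $p\mid\nu$, we obtain the conclusion of Theorem \ref{thmA}.

\subsubsection*{Generation of $\cK_n(R)$}
By \eqref{ss} and Lemma \ref{typical}, there is an exact sequence
\[
\NK_n(R)\longrightarrow\pi_n\NK(R)_{h\bN}\longrightarrow\bigoplus_{p\mid\nu}\ker\bigl(V_p-1\mid\NK_{n-1}\{p\}^\typ\bigr)\longrightarrow0.
\]
The last group is finite. Indeed, $\NK_{n-1}\{p\}$ embeds in $N_{n-1}E$, so its typical part embeds in $M_{n-1}E$. This module is admissible by Proposition \ref{key}(1), because $n-1\ge b$. Its $V$-fixed points lie in $V^kM_{n-1}E$ for every $k$, so they form a finite group by Lemma \ref{fp}(3).

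By Proposition \ref{key}(2), it follows that the image of the evaluation map
\[
\mathrm{ev}_1:\NK_n(R)\to\cK_n(R)
\]
has finite index. We have $\mathrm{ev}_1V_m=\mathrm{ev}_1$, and therefore $\mathrm{ev}_1(V_m[r]g_i)=g_i(r)$. For $y\in\NK_{n-1}\{p\}$ we have
\[
\mathrm{ev}_1(\delta y)=\mathrm{ev}_1(V^c\delta y)=\mathrm{ev}_1(\delta V^c(p^cy))=0.
\]
So the image of $\mathrm{ev}_1$ is generated by the $g_i(r)$. This is the conclusion of Theorem \ref{thmB}. \qed

\subsection{Proofs of the corollaries}
Both use the exact sequence
\[
\cK_n(R)\to\K_n(R)\to\KH_n(R).
\]
By Theorem \ref{main}, the group $\cK_n(R)$ is generated by finitely many elements and finitely many one-parameter families in each of the cases below.

\begin{proof}[Proof of Corollary \ref{corB}]
It suffices to show that $\KH_n(R)$ is finitely generated. For a regular scheme of dimension at most $d$, this follows from Bass's conjecture by Zariski descent. For singular schemes it then follows from resolution and (K3), by induction on the dimension.

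In dimension at most one, Bass's conjecture is a theorem of Quillen \cite{Qu,Gra}. So all $\KH_n(S)$ are finitely generated. We also have $\KH_n(S[s])=\KH_n(S)$ and $\KH_n(S[u^{\pm1}])=\KH_n(S)\oplus\KH_{n-1}(S)$, and likewise with more variables. The resulting rings are resolvable and have regular models, by \S\ref{ss:results}, so Theorem \ref{main} applies to them. For a finitely generated abelian group, take $S$ to be the group ring of its torsion subgroup.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
By (K4), the group $\KH_n(R)$ has no $p$-torsion. The group $\cK_n(R)$ is $p$-power torsion. So the $p$-primary torsion subgroup of $\K_n(R)$ is exactly the image of $\cK_n(R)$.
\end{proof}

\begin{thebibliography}{CHWW}

\bibitem[Ab]{Ab} H.~\AA berg, \emph{Coherence of amalgamations}, J. Algebra 78 (1982).

\bibitem[An]{An} G.~Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory 80 (2000).

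\bibitem[CPT]{CPT} T.~Chinburg, G.~Pappas, M.~J.~Taylor, \emph{The Nil K-groups of finite groups}, with an appendix by M.~Morrow, arXiv:2609.13908.

\bibitem[CMM]{CMM} D.~Clausen, A.~Mathew, M.~Morrow, \emph{K-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. 34 (2021); arXiv:1803.10897.

\bibitem[CdS]{CdS} F.~Connolly, M.~da Silva, \emph{The groups $N^rK_0(\Z\pi)$ are finitely generated $\Z[\mathbb N^r]$-modules if $\pi$ is a finite group}, K-Theory 9 (1995).

\bibitem[CHWW]{CHWW} G.~Corti\~nas, C.~Haesemeyer, M.~Walker, C.~Weibel, \emph{Bass' NK groups and cdh-fibrant Hochschild homology}, Invent. Math. 181 (2010).

\bibitem[CP]{CP} V.~Cossart, O.~Piltant, \emph{Resolution of singularities of arithmetical threefolds}, J. Algebra 529 (2019).

\bibitem[Fa]{Fa} F.~T.~Farrell, \emph{The nonfiniteness of Nil}, Proc. Amer. Math. Soc. 65 (1977).

\bibitem[Gra]{Gra} D.~Grayson, \emph{Finite generation of K-groups of a curve over a finite field (after Daniel Quillen)}, Lecture Notes in Math. 966, Springer, 1982.

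\bibitem[Gr]{Gr} J.~Grunewald, \emph{The finiteness of $NK_1(\Z[G])$}, Forum Math. 22 (2010).

\bibitem[IR]{IR} L.~Illusie, M.~Raynaud, \emph{Les suites spectrales associ\'ees au complexe de de Rham--Witt}, Publ. Math. IH\'ES 57 (1983).

\bibitem[KST]{KST} M.~Kerz, F.~Strunk, G.~Tamme, \emph{Towards Vorst's conjecture in positive characteristic}, Compos. Math. 157 (2021).

\bibitem[LPW]{LPW} J.-F.~Lafont, S.~Prassidis, K.~Wang, \emph{Revisiting Farrell's nonfiniteness of Nil}, Ann. K-Theory 1 (2016).

\bibitem[LT]{LT} M.~Land, G.~Tamme, \emph{On the K-theory of pullbacks}, Ann. of Math. 190 (2019).

\bibitem[Qu]{Qu} D.~Quillen, \emph{Finite generation of the groups $K_i$ of rings of algebraic integers}, Lecture Notes in Math. 341, Springer, 1973.

\bibitem[St]{St} J.~Stienstra, \emph{Operations in the higher K-theory of endomorphisms}, Current Trends in Algebraic Topology, CMS Conf. Proc. 2, 1982.

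\bibitem[TT]{TT} R.~Thomason, T.~Trobaugh, \emph{Higher algebraic K-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990.

\bibitem[We]{We} C.~Weibel, \emph{Mayer--Vietoris sequences and module structures on $NK_*$}, Lecture Notes in Math. 854, Springer, 1981.

\end{thebibliography}

\end{document}
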